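\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}{\begin{trivlist}\item[]{\it
Proof.}}{\hfill$\square$\end{trivlist}}

\def\M{{\mathcal{M}}}
\def\F{{\mathcal{F}}}

\begin{document}
\title{An elementary proof of the finite presentation for vector invariants of the groups $G(n,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short, self-contained proof is given of Domokos' finite presentation of the
algebra of vector invariants of the wreath product $C_q\wr S_n$ in non-modular
characteristic. Two explicit identities among the defining relations replace
Derksen's bound for syzygies and the study of the Hilbert ideal.
The degree bound is slightly improved along the way.
\end{abstract}

\section{Introduction}\label{sec:intro}

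Let $n,q,m$ be positive integers, and let $K$ be a field in which $n!q\neq 0$
and which has a primitive $q$th root of unity. The permutation matrices and the
diagonal matrices with $q$th roots of unity on the diagonal generate a subgroup
$G=G(n,q)\cong C_q\wr S_n$ of $GL(n,K)$. It acts on $V=K^n$, and diagonally on
$V^m$. For $q=1$ the invariants of this action are the multisymmetric
polynomials, and for $q=2$ they are the vector invariants of the Weyl group of
type $B_n$.

Domokos \cite[Theorem 3.2]{domokos} found a finite presentation of $K[V^m]^G$.
The generators are the polarized power sums of degree at most
$$qn(n+1)-2n+2,$$
and the relations are the specializations of the fundamental trace identity up
to the same degree. His proof starts from an infinite presentation. To truncate
it, he applies a theorem of Derksen \cite{derksen}, proved by homological
methods, which bounds the degrees of relations in terms of the top degree of the
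coinvariant algebra. He then determines that top degree by extending an argument
of Wallach and Garsia recorded in \cite{haiman}. The later papers
\cite{domokos-puskas} and \cite{domokos2} refer back to this proof, and we know
of no other.

We show that the truncation can be done by hand. In high degree, any two of the
relations that have the same multidegree differ by a consequence of relations of
lower degree (Lemma~\ref{lemma:one}). Thus only one relation is left in each high
multidegree, and all it does is eliminate the power sum of that multidegree.
The result is Theorem~\ref{thm:finite}, which contains the theorem of Domokos
under the same hypotheses on $K$. No outside result is used.
Section~\ref{sec:infinite} reproves the known infinite presentation, and the new
argument is in Section~\ref{sec:finite}.

\section{Presentation by all power sums}\label{sec:infinite}

We have $K[V^m]=K[x_{ij}\mid 1\leq i\leq m,\ 1\leq j\leq n]$, where $x_{ij}$ is
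the $j$th coordinate of the $i$th vector. Let $\M$ be the set of monomials
$w\neq 1$ in auxiliary commuting variables $x_1,\ldots,x_m$ such that $q$
divides $\deg(w)$. Call $\ell(w)=\deg(w)/q$ the {\it length} of $w$. Note that
$w$ is a product of $k$ elements of $\M$ whenever $1\leq k\leq\ell(w)$.
The substitution $x_i\mapsto x_{ij}$ turns $w$ into a monomial
$w_{\langle j\rangle}$, and the {\it polarized power sum}
$[w]=w_{\langle 1\rangle}+\cdots+w_{\langle n\rangle}$ is $G$-invariant.
With one indeterminate $t(w)$ for each $w\in\M$, we get an algebra homomorphism
$$\varphi:\F=K[t(w)\mid w\in\M]\to K[V^m]^G,\qquad t(w)\mapsto [w].$$
We also put $t(1)=n$.

For $w_1,\ldots,w_k\in\M\cup\{1\}$ and $C\subseteq\{1,\ldots,k\}$ write
$w_C=\prod_{i\in C}w_i$, and define
$$\Psi(w_1,\ldots,w_k)=\sum_{\pi\in S_k}\ \prod_{C\text{ cycle of }\pi}
\bigl(-t(w_C)\bigr),$$
with $\Psi()=1$. This expression is symmetric in its arguments. Collecting the
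permutations whose cycles give the same set partition $\lambda$ turns it into
$\sum_{\lambda}\prod_{C\in\lambda}\bigl(-(|C|-1)!\,t(w_C)\bigr)$, which for
$k=n+1$ is the definition in \cite{domokos}. When $w_1,\ldots,w_{n+1}\in\M$, we
call $\Psi(w_1,\ldots,w_{n+1})$ a {\it fundamental relation} with {\it product}
$p=w_1\cdots w_{n+1}$ and {\it degree} $\deg(p)$.

A permutation in $S_{k+1}$ arises from a unique permutation in $S_k$, either by
adding $k+1$ as a fixed point or by inserting it after some $j\leq k$ in the
cycle of $j$. Hence
\begin{equation}\label{eq:rec}
\Psi(w_1,\ldots,w_k,u)=-t(u)\Psi(w_1,\ldots,w_k)
+\sum_{j=1}^k\Psi(w_1,\ldots,w_ju,\ldots,w_k).
\end{equation}
In particular, since $t(1)=n$,
\begin{equation}\label{eq:unit}
\Psi(w_1,\ldots,w_n,1)=0.
\end{equation}

\begin{theorem}\label{thm:infinite}
The map $\varphi$ is onto, and $\ker(\varphi)$ equals the ideal $I$ generated by
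the fundamental relations.
\end{theorem}

\begin{proof}
For $w_1,\ldots,w_k\in\M$ we have
\begin{equation}\label{eq:image}
\varphi(\Psi(w_1,\ldots,w_k))=(-1)^k\sum_{j_1,\ldots,j_k\text{ distinct}}
(w_1)_{\langle j_1\rangle}\cdots(w_k)_{\langle j_k\rangle},
\end{equation}
because the right hand side is $1$ for $k=0$ and obeys (\ref{eq:rec}) with $[u]$
in place of $t(u)$. For $k=n+1$ the sum is empty, so $I\subseteq\ker(\varphi)$.

By (\ref{eq:rec}), the linear span of the $\Psi(w_1,\ldots,w_k)$ with $k\geq 0$
and $w_i\in\M$ is stable under multiplication by each $t(u)$. It contains $1$,
so it is all of $\F$. Again by (\ref{eq:rec}), those with $k>n$ lie in $I$.
So $\F/I$ is spanned by those with $k\leq n$, one for each multiset
$\{w_1,\ldots,w_k\}$. It remains to see that $\varphi$ maps these to a basis of
$K[V^m]^G$.

The invariants of the diagonal subgroup of $G$ have as a basis the monomials
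$(u_1)_{\langle 1\rangle}\cdots(u_n)_{\langle n\rangle}$ with
$u_j\in\M\cup\{1\}$. Their $S_n$-orbit sums therefore form a basis of
$K[V^m]^G$, indexed by the multisets of at most $n$ elements of $\M$.
For $k\leq n$, (\ref{eq:image}) is the orbit sum indexed by
$\{w_1,\ldots,w_k\}$ times $\pm r_1!r_2!\cdots$, where the $r_i\leq n$ are the
multiplicities in the multiset. This factor is non-zero in $K$.
\end{proof}

\begin{remark}{\rm
Theorem~\ref{thm:infinite} is \cite[Theorem 2.5 (i)]{domokos}, and the comparison
with orbit sums is taken from there. For $q=1$ and $K=\mathbb{C}$ it was proved
by Buchstaber and Rees \cite{buchstaber-rees}. Related work of Junker, Dalbec,
Berele and Vaccarino is surveyed in \cite[Remarks 2.2 and 2.6]{domokos}.
The recursion (\ref{eq:rec}) goes back to Frobenius; see
\cite{buchstaber-rees} or \cite{grinberg}. The convention $t(1)=n$ is also used
in \cite{domokos2}.}
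\end{remark}

\section{Passing to a finite presentation}\label{sec:finite}

Fix $p\in\M$. For $f,g\in\F$ write $f\equiv g$ if $f-g$ lies in the ideal
generated by the fundamental relations of degree less than $\deg(p)$.

\begin{lemma}\label{lemma:moves}
Let $a,b,w_i,v_i\in\M$ and $u\in\M\cup\{1\}$.
\begin{itemize}
\item[(i)] If $p=w_1\cdots w_nab$, then
$$\sum_{j=1}^n\Psi(w_1,\ldots,w_jb,\ldots,w_n,a)\equiv
\sum_{j=1}^n\Psi(w_1,\ldots,w_ja,\ldots,w_n,b).$$
\item[(ii)] If $p=w_1\cdots w_nv_1\cdots v_nu$, then
$$\Psi(w_1,\ldots,w_n,v_1\cdots v_nu)\equiv\Psi(v_1,\ldots,v_n,w_1\cdots w_nu).$$
\end{itemize}
\end{lemma}

\begin{proof}
(i) By (\ref{eq:rec}), the left hand side is congruent to
$$\Psi(w_1,\ldots,w_n,a,b)-\Psi(w_1,\ldots,w_n,ab),$$
which is symmetric in $a$ and $b$.

(ii) Below, $S$ and $T$ run over the subsets of $\{1,\ldots,n\}$. Sort the
permutations in $S_{n+1}$ according to the cycle through $n+1$. There are $|S|!$
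cycles on the set $S\cup\{n+1\}$, so for every $z\in\M\cup\{1\}$ we have
\begin{equation}\label{eq:CH}
\Psi(w_1,\ldots,w_n,z)=-\sum_S\alpha_S\,t(w_Sz),\qquad\text{where }
\alpha_S=|S|!\,\Psi(w_i:i\notin S).
\end{equation}
Let $\beta_T$ be the corresponding coefficients for $v_1,\ldots,v_n$.
Evaluating $-\sum_{S,T}\alpha_S\beta_T\,t(w_Sv_Tu)$ in the two possible orders
gives
\begin{equation}\label{eq:swap}
\sum_T\beta_T\,\Psi(w_1,\ldots,w_n,v_Tu)=\sum_S\alpha_S\,\Psi(v_1,\ldots,v_n,w_Su).
\end{equation}
On either side, the term indexed by $\{1,\ldots,n\}$ has coefficient $n!$.
Every other term is a multiple of a fundamental relation of lower degree, or
vanishes by (\ref{eq:unit}). Now divide by $n!$.
\end{proof}

\begin{remark}{\rm
Formula (\ref{eq:CH}) is the familiar link, due to Razmyslov \cite{razmyslov} and
Procesi \cite{procesi}, between the fundamental trace identity and the polarized
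Cayley--Hamilton polynomial $\sum_S\alpha_Sw_S$. In these terms, (\ref{eq:swap})
computes in two ways the trace of $u$ times a product of two such polynomials.}
\end{remark}

Set
$$L=\max\{2n,\ n^2-n+1\}.$$

\begin{lemma}\label{lemma:one}
If $\ell(p)>L$, then all fundamental relations with product $p$ are congruent to
each other.
\end{lemma}

\begin{proof}
First we treat the relations that have an argument of length at least $n$.
For each divisor $y$ of $p$ of length $n$, choose a factorization
$y=y_1\cdots y_n$ in $\M$ and put $R(y)=\Psi(y_1,\ldots,y_n,p/y)$.
Lemma~\ref{lemma:moves} (ii) says that
\begin{equation}\label{eq:Ry}
\Psi(w_1,\ldots,w_n,z)\equiv R(y)\qquad\text{whenever }p=w_1\cdots w_nz
\text{ and }y\text{ divides }z.
\end{equation}
Suppose that two such divisors $y,y'$ differ by the exchange of one variable,
that is, $y'=yx_j/x_i$. Then both divide some divisor $z$ of $p$ of length $n+1$.
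As $\ell(p)>2n$, we can factor $p/z$ into $n$ elements of $\M$, and
(\ref{eq:Ry}) yields $R(y)\equiv R(y')$. Any two divisors of $p$ of length $n$
are joined by a chain of such exchanges. So all the $R(y)$ are congruent to a
single element $R$, and by (\ref{eq:Ry}) so is every relation with product $p$
that has an argument of length at least $n$.

Now we show that an arbitrary relation with product $p$ is congruent to $R$, by
induction on the length of its shortest argument. If this length is $1$, the
other $n$ arguments have total length at least $L>n(n-1)$. One of them then has
length at least $n$, and we are done. Otherwise write the relation as
$\Psi(w_1b,w_2,\ldots,w_n,a)$, where $w_1b$ is a shortest argument and
$w_1,b\in\M$. Apart from this one, each term in Lemma~\ref{lemma:moves} (i) has
$w_1$ or $b$ as an argument, and so is congruent to $R$ by induction. Therefore
our relation is congruent to $nR-(n-1)R=R$.
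\end{proof}

For an integer $d$ let $\F_d=K[t(w)\mid w\in\M,\ \deg(w)\leq d]$.

\begin{theorem}\label{thm:finite}
Let $d\geq qL$. Then $\varphi$ maps $\F_d$ onto $K[V^m]^G$, and the kernel of
$\varphi|_{\F_d}$ is the ideal $J$ of $\F_d$ generated by the
$\Psi(w_1,\ldots,w_{n+1})$ with $w_i\in\M$ and $\deg(w_1\cdots w_{n+1})\leq d$.
In particular, this holds for $d=qn(n+1)-2n+2$.
\end{theorem}

\begin{proof}
Each $p\in\M$ with $\deg(p)>d$ has length greater than $L\geq n+1$, so we may
choose a fundamental relation $R_p$ with product $p$. It has the form
$$R_p=-n!\,t(p)+(\text{a polynomial in the }t(w)\text{ with }\deg(w)<\deg(p)).$$
By recursion on $\deg(p)$ we can therefore define an algebra homomorphism
$\rho:\F\to\F_d$ that fixes $\F_d$ and sends every $R_p$ to $0$. Since
$\varphi(R_p)=0$, the same recursion shows that $\varphi\circ\rho=\varphi$.
Hence $\varphi(\F_d)=\varphi(\F)=K[V^m]^G$.

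The map $\rho$ sends every fundamental relation into $J$. This is clear in degree
at most $d$. In higher degree it follows by induction, because by
Lemma~\ref{lemma:one} a relation with product $p$ differs from $R_p$ by an
element of the ideal generated by relations of lower degree. Thus
$\rho(I)\subseteq J$, and Theorem~\ref{thm:infinite} gives
$$J\subseteq\ker(\varphi|_{\F_d})=I\cap\F_d\subseteq\rho(I)\subseteq J.$$

Finally, $d=qn(n+1)-2n+2$ is at least $qL$, since
$$d-2nq=(n-1)(qn-2)\geq 0,\qquad d-q(n^2-n+1)=(q-1)(2n-1)+1>0.$$
\end{proof}

\begin{remark}{\rm
(i) The elimination of the variables $t(p)$ is standard, and corresponds to
\cite[Lemma 3.3]{domokos}.

(ii) For $n\geq 3$ our bound $qL=q(n^2-n+1)$ is smaller than the one in
\cite{domokos} by $(q-1)(2n-1)+1$. For $q=1$ and $K=\mathbb{C}$, Domokos and
Pusk\'as \cite{domokos-puskas} proved that a minimal presentation needs a
relation of degree $2n$ when $m\geq n\geq 2$, and that degree $6$ suffices for
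$n=3$. So in that setting $L$ is optimal for $n=2$, but not for $n=3$.}
\end{remark}

\section{An example: $n=2$}\label{sec:example}

Take $n=2$ and $q=1$, so that $L=4$ and
$$\Psi(a,b,c)=-2t(abc)+t(ab)t(c)+t(ac)t(b)+t(bc)t(a)-t(a)t(b)t(c).$$
For $u=1$, identity (\ref{eq:swap}) reads
\begin{align*}
&2\Psi(w_1,w_2,v_1v_2)-t(v_1)\Psi(w_1,w_2,v_2)-t(v_2)\Psi(w_1,w_2,v_1)\\
&\qquad=2\Psi(v_1,v_2,w_1w_2)-t(w_1)\Psi(v_1,v_2,w_2)-t(w_2)\Psi(v_1,v_2,w_1).
\end{align*}
For $p=x_1x_2x_3x_4x_5$, this and the case $u\neq 1$ of
Lemma~\ref{lemma:moves} (ii) give
$$\Psi(x_1x_2,x_5,x_3x_4)\equiv\Psi(x_3,x_4,x_1x_2x_5)\equiv
\Psi(x_1,x_2,x_3x_4x_5)\equiv\Psi(x_3,x_5,x_1x_2x_4).$$
Permuting the indices, one links all $25$ fundamental relations with product $p$.
Together they therefore do no more than eliminate $t(p)$.

\begin{thebibliography}{9}

\bibitem{buchstaber-rees} V. M. Buchstaber and E. G. Rees,
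Rings of continuous functions, symmetric products, and Frobenius algebras,
Russian Math. Surveys 59 (2004), 125--145.

\bibitem{derksen} H. Derksen,
Degree bounds for syzygies of invariants,
Adv. Math. 185 (2004), 207--214.

\bibitem{domokos} M. Domokos,
Vector invariants of a class of pseudo-reflection groups and multisymmetric syzygies,
J. Lie Theory 19 (2009), 507--525; arXiv:0706.2154.

\bibitem{domokos2} M. Domokos,
Applications of multisymmetric syzygies in invariant theory,
arXiv:1612.00302.

\bibitem{domokos-puskas} M. Domokos and A. Pusk\'as,
Multisymmetric polynomials in dimension three,
J. Algebra 356 (2012), 283--303; arXiv:0912.1582.

\bibitem{grinberg} D. Grinberg,
Compositions of $n$-homomorphisms,
arXiv:2604.13619.

\bibitem{haiman} M. Haiman,
Conjectures on the quotient ring by diagonal invariants,
J. Algebraic Combin. 3 (1994), 17--76.

\bibitem{procesi} C. Procesi,
The invariant theory of $n\times n$ matrices,
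Adv. Math. 19 (1976), 306--381.

\bibitem{razmyslov} Yu. P. Razmyslov,
Trace identities of full matrix algebras over a field of characteristic zero,
Math. USSR Izv. 8 (1974), 727--760.

\end{thebibliography}

\end{document}
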